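\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Dipole-dipole interactions in optical lattices follow a divergent multipole series with an explicit exponential remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically how the dipole-dipole interaction between lowest band Wannier states of a simple cubic optical lattice depends on their separation. Earlier descriptions rest on numerical fits or on Gaussian orbitals, whereas we use the exact Wannier functions and include exchange. For sites $j$ spacings apart along the shallowest lattice axis, we show that the interaction is an optimally truncated series in $j^{-3},j^{-5},j^{-7},\dots$ plus a remainder $[C_D\pm C_X+o(1)]\,j^{-3/2}e^{-2hj}$. Here $h$ is Kohn's decay constant, the sign distinguishes bosons from fermions, and both amplitudes are given explicitly. Unless the dipoles lie at the magic angle to the axis, the series diverges for every choice of lattice heights. The correction to the inverse cube law is therefore algebraic, and it persists for isotropic confinement. For deep lattices we obtain an expansion which holds uniformly in all directions and down to nearest neighbors. For shallow lattices we find an inverse \emph{square} law over a growing range of distances, so that the relative deviation from the free-space interaction has no upper bound. As an application, we compute the corrections to the widths of the crystalline phases of hard-core bosons at zero tunneling.
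\end{abstract}

\section{Introduction}

Dipolar couplings between different sites of an optical lattice have now been measured with polar molecules~\cite{Yan} and magnetic atoms~\cite{Baier}, and have been used to stabilize lattice solids~\cite{Su}. These systems are usually modeled by placing a point dipole at each site. Wall and Carr~\cite{WallCarr} tested this delta function approximation (DFA) by evaluating the matrix elements between Wannier functions numerically. They found deviations of 36--48\% for nearest neighbors, attributed them to asymmetric confinement, and summarized the interaction at distances of $j\le 7$ sites by the fit
\begin{equation}
I_j\approx a_e e^{-b_ej}+w\,j^{-p}\, .\label{fit}
\end{equation}
They did not claim that this form is exact, identified no relation between $b_e$ and the decay of the Wannier functions, and left the angular dependence open. Korbmacher \emph{et al.}~\cite{Korb1,Korb2} later gave a closed form for the direct interaction in a one-dimensional (1D) lattice with harmonic transverse confinement, by approximating the Wannier function with a Gaussian; see also the review~\cite{Chanda}. In this article we derive the law which replaces Eq.~\eqref{fit} for the true Wannier functions, including its exponentially small part. It is stated in Eq.~\eqref{main}.

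Our first ingredient is the tail of a Wannier function. Kohn~\cite{Kohn} related its exponential decay to a branch point of the complex band structure. He and Vanderbilt~\cite{HeV} found the prefactor $x^{-3/4}$ and its crossover to $x^{-1}$ for nearly free particles; see also Ref.~\cite{BAN}. Piasotski \emph{et al.}~\cite{Pias} obtained the scaling form of Wannier functions at small band gap. We rederive these single-particle results with the amplitudes and error bounds that the two-particle problem requires.

Our second ingredient is the classical multipole expansion. Its low orders are familiar for harmonically trapped dipoles~\cite{Caldwell}, and the Gaussian formula of Refs.~\cite{Korb1,Korb2} contains algebraic corrections whenever the widths are unequal. Divergent multipole series accompanied by exponentially small overlap and exchange terms are also well known in molecular physics~\cite{Dalgarno,MorganSimon}. We borrow that point of view. To our knowledge, the divergence for Wannier states, the exponential term and its amplitudes, the correction for isotropic lattices, and the inverse square regime are new. Gaussians of equal widths give no algebraic correction at any order, and no Gaussian reproduces the exponential term.

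In Sec.~\ref{sec:setup} we collect the required properties of Wannier functions and define the Hubbard parameters. Sec.~\ref{sec:results} presents our results for the effective interaction, Sec.~\ref{sec:mb} applies them to hard-core bosons, and Sec.~\ref{sec:concl} concludes. The appendices contain the proofs: Wannier tails in Appendix~\ref{app:tail}, the multipole remainder and deep lattices in Appendix~\ref{app:multi}, the exponential term in Appendix~\ref{app:exp}, and shallow lattices in Appendix~\ref{app:shallow}.

\section{Optical lattices, Wannier tails, and Hubbard parameters}
\label{sec:setup}

We work in the setting of Ref.~\cite{WallCarr}: a separable simple cubic lattice with heights $\tV_x,\tV_y,\tV_z>0$ in units of the recoil energy $E_R$. With the lattice spacing as unit of length and $E_R/\pi^2$ as unit of energy, motion along each axis is governed by
\begin{equation}
H=-\frac{d^2}{dx^2}+\pi^2\tV\sin^2(\pi x)\, .\label{H}
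\end{equation}
Let $w_\nu$ be the real, even, maximally localized Wannier function of the lowest band along the axis $\nu$. It is the Brillouin zone average of the Bloch functions with Kohn's phase $\psi_k(0)>0$. We write $\rho_\nu=w_\nu^2$ for its density and $P_\nu=\rho_\nu*\rho_\nu$ for the distribution of the relative displacement of two particles. One-dimensional quantities without a subscript refer to the $x$ axis. We use $\hat f(k)=\int f(x)e^{-ikx}dx$ and $\jp{x}=1+|x|$. Constants $C$, and those implied by $O(\cdot)$, may depend on the lattice heights except where a limit in those heights is being taken.

\subsection{Tails of Wannier functions}

Let $y_1(x,E)$ and $y_2(x,E)$ solve $Hy=Ey$ with $y_1(0)=y_2'(0)=1$ and $y_1'(0)=y_2(0)=0$. The band structure is given by $\cos k=\Delta(E)\equiv y_1(1,E)$. In the first gap $\Delta$ has a single nondegenerate minimum $E_*$, which defines Kohn's constant $h$:
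\begin{equation}
\cosh h=-\Delta(E_*)\, ,\qquad \kappa\equiv 2h\, .
\end{equation}
With $y_1$ and $y_2$ evaluated at $E_*$, put
\begin{equation}
\varphi(x)=\frac{y_2(1)^{1/2}}{\Gamma(1/4)\,[8\Delta''(E_*)\sinh h]^{1/4}}\left[y_1(x)+\frac{\sinh h}{y_2(1)}\,y_2(x)\right] .\label{phi}
\end{equation}
This function obeys $\varphi(x+1)=-e^{-h}\varphi(x)$. In Appendix~\ref{app:tail} we show that
\begin{equation}
w(x)=x^{-3/4}\big[\varphi(x)+O(x^{-1/2}e^{-hx})\big]\quad(x\ge1)\, ,\qquad |w^{(l)}(x)|\le C_l\jp{x}^{-3/4}e^{-h|x|}\, ,\label{tail}
\end{equation}
and that $h$ is a strictly increasing function of $\tV$.

\subsection{Direct and exchange Hubbard parameters}

For dipoles oriented along a unit vector $\bn$, the dimensionless interaction and its Fourier transform are
\begin{equation}
K(\br)=\frac{1-3(\bn\cdot\br)^2/r^2}{r^3}\, ,\qquad \hat K(\mathbf{k})=4\pi\left[\frac{(\bn\cdot\mathbf{k})^2}{k^2}-\frac13\right] ,
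\end{equation}
with integrals over $K$ taken as spherical principal values. Ref.~\cite{WallCarr} treats $\bn=\mathbf{e}_z$. Define $\cP(\bu)=\prod_\nu P_\nu(u_\nu)$ and $f_{\bR}(\br)=\prod_\nu w_\nu(r_\nu)w_\nu(r_\nu-R_\nu)$. The coefficient of the density-density coupling between sites separated by a lattice vector $\bR\neq0$ is $I(\bR)=D(\bR)\pm X(\bR)$, where
\begin{equation}
D(\bR)=\int d\bu\,\cP(\bu)K(\bR-\bu)\, ,\qquad X(\bR)=\int d\br\, d\br'\,f_{\bR}(\br)K(\br-\br')f_{\bR}(\br')
\end{equation}
are the direct and exchange terms. The upper sign applies to bosons and the lower sign to fermions. For $\bR=j\mathbf{e}_x$ we write $I_j=D(j)\pm X(j)$.

\subsection{Reduction to one dimension}

For separations along $x$ the transverse coordinates can be integrated out, as is commonly done for harmonic waveguides~\cite{Sinha}. Write $\mathbf{k}=(k,q\cos\alpha,q\sin\alpha)$. The cross terms in $(\bn\cdot\mathbf{k})^2$ drop out by parity, and integrating $\hat K\hat P_y\hat P_z$ over the transverse momenta gives
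\begin{align}
v(k)&=g+\int_0^\infty dq\,\frac{q^3S(q)}{q^2+k^2}\, ,\qquad g=4\pi\Big(n_x^2-\frac13\Big)P_y(0)P_z(0)\, ,\label{v}\\
S(q)&=\frac1\pi\int_0^{2\pi}d\alpha\,\big(n_y^2\cos^2\alpha+n_z^2\sin^2\alpha-n_x^2\big)\,\hat\rho_y(q\cos\alpha)^2\,\hat\rho_z(q\sin\alpha)^2\, .\label{S}
\end{align}
By Eq.~\eqref{tail}, $S$ is analytic in a strip around the real axis and decays on that axis, with its derivatives, faster than any power. Also $S(0)=1-3n_x^2$. In real space the 1D potential is
\begin{equation}
\cV(x)=g\,\delta(x)+\frac12\int_0^\infty dq\,q^2S(q)e^{-q|x|}\, ,\label{V}
\end{equation}
whose second term is $O(\jp{x}^{-3})$. With $f_j(x)=w(x)w(j-x)$ we have, exactly,
\begin{equation}
D(j)=(\cV*P)(j)\, ,\qquad X(j)=\int dx\,f_j\,(\cV*f_j)\, .\label{1D}
\end{equation}

\section{The effective dipole-dipole interaction}
\label{sec:results}

\subsection{Algebraic corrections and their angular dependence}

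The multipole term of order $R^{-2n-3}$ is
\begin{equation}
D_n(\bR)=\frac{1}{(2n)!}\int d\bu\,\cP(\bu)\,(\bu\cdot\nabla)^{2n}K(\bR)\, .
\end{equation}
In Appendix~\ref{app:multi} we prove that, for all lattice heights and uniformly in the directions of $\bR$ and $\bn$,
\begin{equation}
I(\bR)-\sum_{n<N}D_n(\bR)=
\begin{cases}
O(R^{-2N-3})\, ,& N\text{ fixed},\\
O(R^{3}e^{-\kappa_0R})\, ,& N=\lceil\kappa_0R/2\rceil ,
\end{cases}\label{multi}
\end{equation}
where $\kappa_0=\min_\nu\kappa_\nu$. In terms of the variance $\sigma_\nu^2$ and the fourth cumulant $\eta_\nu$ of $\rho_\nu$,
\begin{equation}
D_0=K\, ,\quad D_1=\sum_\nu\sigma_\nu^2\partial_\nu^2K\, ,\quad D_2=\frac12\Big(\sum_\nu\sigma_\nu^2\partial_\nu^2\Big)^2K+\frac1{12}\sum_\nu\eta_\nu\partial_\nu^4K\, .
\end{equation}
Since $\nabla^2K=0$, the widths enter only through the differences $\delta_\nu=\sigma_x^2-\sigma_\nu^2$.

Along the $x$ axis we write $D_n=c_nj^{-2n-3}$. For $\bn=\mathbf{e}_z$, differentiation gives $c_0=1$ and
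\begin{equation}
c_1=3\delta_y+9\delta_z\, ,\qquad c_2=\frac{45}{2}\big(\delta_y^2+2\delta_y\delta_z+5\delta_z^2\big)+\frac{15}{4}\big(8\eta_x+\eta_y+5\eta_z\big)\, .\label{c12}
\end{equation}
In the quasi-2D geometry, with $\bn=\mathbf{e}_z$, $\tV_x=\tV_y$ and $\bR=R(\cos\vartheta,\sin\vartheta,0)$,
\begin{equation}
I(\bR)=\frac1{R^3}+\frac{9\delta_z}{R^5}+\left[\frac{225}{2}\delta_z^2+\frac{75}{4}\eta_z+\frac{45}{16}(5+7\cos4\vartheta)\,\eta_x\right]\frac1{R^7}+O(R^{-9})\, .
\end{equation}
Thus the square symmetry of the lattice first appears at order $R^{-7}$, with a strength set by the fourth cumulant of the Wannier density.

\subsection{The exponential term}
\label{sec:exp}

We now go beyond all orders of this expansion along a lattice axis. By Eq.~\eqref{tail}, the function $M(q)=\int e^{qu}P(u)\,du$ is finite for $|q|\le\kappa$, endpoints included. We may therefore define
\begin{equation}
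\cB(j)=\frac12\int_0^\infty dq\,q^2S(q)\,M\big(\min\{q,\kappa\}\big)\,e^{-qj}\, .\label{B}
\end{equation}
In Appendix~\ref{app:exp} we prove that, for all lattice heights and all $\bn$, as $j\to\infty$,
\begin{align}
D(j)&=\cB(j)+j^{-3/2}e^{-2hj}\big[C_D+O(j^{-1/2}\ln j)\big]\, ,\label{Dres}\\
X(j)&=j^{-3/2}e^{-2hj}\big[C_X+O(j^{-1/2})\big]\, .\label{Xres}
\end{align}
The amplitudes are
\begin{align}
C_D&=2\sum_{m\in\mathbb Z}\gamma_m\,\hat\rho(k_m)\,v(k_m)\, ,& k_m&=2\pi m+i\kappa\, ,\quad\gamma_m=\int_0^1dx\,\varphi(x)^2e^{-ik_mx}\, ,\label{CD}\\
C_X&=2\int\frac{dk}{2\pi}\,v(k)\,|\hat\chi(k)|^2\, ,& \chi(x)&=w(x)\varphi(-x)\, .\label{CX}
\end{align}
Here $v(k_m)$ is given by Eq.~\eqref{v}, as a principal value when $m=0$. The sum converges rapidly because $\varphi^2e^{\kappa x}$ is smooth and periodic. The integral converges because $v$ is bounded on the real axis and $\chi=O(\jp{x}^{-3/4})$.

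Applying Watson's lemma to Eq.~\eqref{B} and comparing Eq.~\eqref{Dres} with Eq.~\eqref{multi} yields a generating function for all the multipole coefficients,
\begin{equation}
M(q)S(q)=\sum_{n\ge0}\frac{2c_n}{(2n+2)!}\,q^{2n}\, .\label{gen}
\end{equation}
It follows that \emph{if $n_x^2\ne1/3$, the series $\sum_nc_nj^{-2n-3}$ diverges for every $j$ and all lattice heights.} Indeed, convergence at one $j$ would make $MS$ an entire function. Since $S$ is analytic near the real axis and $S(0)\neq0$, $M$ would then be meromorphic at $q=\kappa$. This is impossible, because by Eq.~\eqref{tail} $M(q)$ stays bounded while $M'(q)\to\infty$ as $q\uparrow\kappa$. In particular, infinitely many $c_n$ are nonzero, and $I_j-c_0j^{-3}$ is asymptotic to the first nonvanishing power. No choice of lattice heights restores the inverse cube law, even up to the exponential correction of Eq.~\eqref{fit}.

Suppose now that $x$ is a shallowest axis, $\tV_x\le\tV_y,\tV_z$. This covers the quasi-1D, quasi-2D and isotropic lattices of Ref.~\cite{WallCarr}. The rate of divergence is then
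\begin{equation}
c_n=\frac{(2n+2)!}{\kappa^{2n}}\left[\frac{2\gamma_0\sqrt{\kappa M(\kappa)}\,S(\kappa)}{(2n)^{3/2}}+O(n^{-2})\right] ,\label{large}
\end{equation}
and $\cB(j)$ may be replaced by the series cut off near its smallest term (Appendix~\ref{app:trunc}). This gives our main result,
\begin{equation}
\boxed{\;I_j=\sum_{2n+3\le 2hj}\frac{c_n}{j^{2n+3}}+\frac{e^{-2hj}}{j^{3/2}}\left[C_D\pm C_X+O\!\left(\frac{\ln j}{\sqrt j}\right)\right] .\;}\label{main}
\end{equation}
The true exponential rate is twice Kohn's constant and does not depend on the transverse confinement. Statistics enter only through the sign of $C_X$.

The amplitude $C_D\pm C_X$ can vanish for special parameters. However, for $\bn=\mathbf{e}_z$, any $\tV_x$, and sufficiently large $\tV_y=\tV_z$, it is strictly positive for both bosons and fermions (Appendix~\ref{app:pos}). Hence neither the rate nor the power $3/2$ can be improved.

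Equations~\eqref{Dres}--\eqref{main} also hold for the harmonic transverse confinement of Refs.~\cite{Korb1,Korb2}. In that case $S$ is entire and rapidly decaying, which is more than the proofs require.

\subsection{Deep lattices}

Let the three heights grow at fixed ratios, and let $\tV$ be the smallest. The expansion then applies at short distances as well. We show in Appendix~\ref{app:multi} that for each $N\geq 1$
\begin{equation}
\Big|I(\bR)-\sum_{n<N}D_n(\bR)\Big|\le C_N\,\tV^{-N/2}R^{-2N-3}\qquad\text{for all lattice vectors }\bR\ne0\, ,\label{deep}
\end{equation}
with $C_N$ independent of $\tV$ and $\bR$, and that
\begin{equation}
\sigma_\nu^2=\frac{\tV_\nu^{-1/2}}{2\pi^2}+\frac{\tV_\nu^{-1}}{4\pi^2}+O(\tV_\nu^{-3/2})\, ,\qquad \eta_\nu=\frac{\tV_\nu^{-3/2}}{8\pi^4}+O(\tV_\nu^{-2})\, .\label{cum}
\end{equation}

For equal heights all terms containing the variances cancel, and $D_3$ is proportional to the sixth cumulant, which is $O(\tV^{-2})$. Taking $N=4$ and $\bn=\mathbf{e}_z$ gives, uniformly for $j\ge1$,
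\begin{equation}
I_j=\frac1{j^3}+\frac{105}{16\pi^4}\,\frac{1+O(\tV^{-1/2})}{\tV^{3/2}\,j^{7}}\, .\label{iso}
\end{equation}
Asymmetric confinement is thus needed for the $j^{-5}$ term, but an algebraic correction survives without it. At $\tV=45$ the leading coefficient in Eq.~\eqref{iso} is about $2\times10^{-4}$, well below the 1\% numerical uncertainty quoted in Ref.~\cite{WallCarr}.

\subsection{Shallow lattices}

Finally, fix the transverse confinement and $\bn$, and let $\tV_x$ be small. Define
\begin{equation}
h_0=\frac{\pi\tV_x}{8}\, ,\qquad \bar v=\frac1{2\pi}\int_0^{2\pi}dk\,v(k)\, ,\qquad \Psi(s)=\frac12\int_0^\pi d\theta\,\sin\frac\theta2\;e^{-is\cot\theta}\, .
\end{equation}
The function $\Psi$ is uniformly continuous, with $|\Psi|\le\Psi(0)=1$. In Appendix~\ref{app:shallow} we prove that
\begin{equation}
I_j=\frac{[v(0)\pm\bar v]\,|\Psi(h_0j)|^2+o(1)}{\pi^2j^2}\label{shallow}
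\end{equation}
as $\tV_x\to0$ and $j\to\infty$, with no condition on the relative speed of the two limits. For $\bn=\mathbf{e}_z$ and large $\tV_y=\tV_z$, both constants $v(0)\pm\bar v$ are positive (Appendix~\ref{app:pos}).

In the window $1\ll j\ll1/\tV_x$ the interaction then follows an inverse square law. At $j\simeq s/h_0$, for any $s>0$ with $\Psi(s)\ne0$, the ratio $j^3I_j$ of the true interaction to the DFA grows like $1/\tV_x$. Equation~\eqref{shallow} is a statement about matrix elements. Using it in a single-band model requires interactions that are weak compared to the small band gap.

\section{Many-body physics}
\label{sec:mb}

Consider the chain of hard-core bosons studied in Refs.~\cite{WallCarr,Korb2}, with $\bn=\mathbf{e}_z$, in the limit where tunneling is neglected:
\begin{equation}
\hat H=U\sum_{i<j}I_{j-i}\,\hat n_i\hat n_j-\mu\sum_i\hat n_i\, ,\qquad U>0\, .
\end{equation}
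For a positive, strictly convex interaction with an inverse cube tail, the ground state density is a complete devil's staircase in $\mu$. The crystal whose filling has denominator $Q\ge2$ in lowest terms is stable over an interval of width~\cite{Hubbard,PU,BB,Burnell}
\begin{equation}
\Delta\mu_Q=U\sum_{m\ge1}mQ\,\big(I_{mQ+1}-2I_{mQ}+I_{mQ-1}\big)\, .\label{width}
\end{equation}

Our results verify these hypotheses for the true interaction. For $j\ge2$ the second difference of $j^{-3}$ is at least $12j^{-5}$, while Eq.~\eqref{deep} with $N=1$ bounds that of $I_j-j^{-3}$ by $C\tV^{-1/2}j^{-5}$. Hence $I_j$ is positive and strictly convex in sufficiently deep lattices.

Inserting Eq.~\eqref{multi} with $N=3$ into Eq.~\eqref{width} gives
\begin{equation}
\frac{\Delta\mu_Q}{U}=\frac{12\zeta(4)}{Q^4}+\frac{30\zeta(6)(1+c_1)}{Q^6}+O(Q^{-8})\, ,\qquad \frac{\Delta\mu_Q}{\Delta\mu_Q^{\rm DFA}}=1+\frac{5\pi^2c_1}{21\,Q^2}+O(Q^{-4})\, .
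\end{equation}
The effect of confinement on crystals of long period therefore decays only algebraically with the period. At half filling Eq.~\eqref{width} becomes $\Delta\mu_2=2U\sum_j(-1)^{j+1}jI_j$, and Eq.~\eqref{deep} with $N=2$ gives
\begin{equation}
\frac{\Delta\mu_2}{UI_1}=\frac{\pi^2}{6}\left[1+\Big(\frac{7\pi^2}{60}-1\Big)c_1+O(\tV^{-1})\right] .
\end{equation}
Since $7\pi^2/60-1\approx0.15$, measuring energies in units of $UI_1$ removes most of the shift of this phase, but not all of it. This agrees with the numerical observation of Ref.~\cite{WallCarr}.

\section{Conclusions}
\label{sec:concl}

We have derived the distance dependence of the dipole-dipole interaction between exact Wannier states. It consists of a divergent multipole series, fixed by the cumulants of the Wannier density, and a term $j^{-3/2}e^{-2hj}$, fixed by the first branch point of the band structure. The same branch point controls the divergence of the series. The algebraic correction persists for isotropic confinement, and in shallow lattices the overlap of the tails produces an inverse square law at intermediate distances.

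Two limitations remain. We have found the amplitude of the exponential term only along the lattice axes, and in other directions have only the bound \eqref{multi}. We have also not evaluated the constants in the error terms, so precise nearest-neighbor values at intermediate heights still call for numerical integration.

\appendix

\section{Wannier tails and Kohn's constant}
\label{app:tail}

We use the following standard facts about Eq.~\eqref{H}.
\begin{enumerate}
\item[(i)] $\Delta'<0$ on $(-\infty,E_*)$, and the inverse $\mathcal E$ of $\Delta$ on this interval continues analytically to $\mathbb C\setminus(-\infty,-\cosh h]$~\cite{Kohn,MO}.
\item[(ii)] The zeros of $y_2(1,E)$ are the Dirichlet eigenvalues on $[0,1]$. The lowest is the upper edge of the first gap, by the ordering $b_1<a_1$ of Mathieu characteristic values~\cite{DLMF}. Hence $y_2(1,E)>0$ for $E\le E_*$.
\item[(iii)] The Floquet solution with value 1 at the origin is $\phi_k=y_1+i\sin k\;y_2/y_2(1)$. A change $\delta\mathcal U$ of the potential minus the energy changes $\Delta$ by~\cite{Kohn,Eastham}
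\begin{equation}
\delta\Delta=\frac12y_2(1)\int_0^1dx\,\delta\mathcal U(x)\,\phi_k(x)\phi_k(-x)\, .\label{var}
\end{equation}
\end{enumerate}

By Eq.~\eqref{var}, the normalized Bloch function is $\psi_k=[-y_2(1)/2\Delta']^{1/2}\phi_k$, evaluated at $E=\mathcal E(\cos k)$. Since $\mathcal E$ maps nonreal points to nonreal points, $y_2(1,\mathcal E)$ has no zero on the slit plane. Neither has $\Delta'(\mathcal E)=1/\mathcal E'$. Thus $\psi_k$ is $2\pi$-periodic and analytic in $k$ away from the cuts $\pi+2\pi\mathbb Z\pm i[h,\infty)$.

Near $k_*=\pi+ih$ put $\tau=i(k-k_*)$. Then $\cos k+\cosh h=\tau\sinh h+O(\tau^2)$, so $E$ is analytic in $\tau^{1/2}$ and $-2\Delta'(E)=[8\Delta''(E_*)\,\tau\sinh h]^{1/2}+O(\tau)$. Therefore
\[
\psi_k(x)=\Gamma(1/4)\,\varphi(x)\,\tau^{-1/4}+O(\tau^{1/4})
\]
uniformly for $x\in[0,1]$, and this may be differentiated in $x$.

Following Ref.~\cite{HeV}, we write $w(x+n)=\int_0^{2\pi}e^{ikn}\psi_k(x)\,dk/2\pi$ and raise the contour slightly above $\mathrm{Im}\,k=h$, leaving a loop around the cut. The vertical sides cancel by periodicity, and the horizontal part is exponentially smaller than $e^{-hn}$. On the loop, Hankel's formula $(2\pi i)^{-1}\int\tau^{-1/4}e^{n\tau}d\tau=n^{-3/4}/\Gamma(1/4)$ gives $(-1)^ne^{-hn}[\varphi(x)n^{-3/4}+O(n^{-5/4})]$. This proves Eq.~\eqref{tail}.

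To see that $h$ increases with $\tV$, let $\phi=\phi_{k_*}$. By (ii) and Sturm comparison, $\phi$ has at most one zero in $[0,1]$. As $\phi(0)>0>\phi(1)$, it has exactly one, $x_0$. The product $\phi(x)\phi(-x)=-e^h\phi(x)\phi(1-x)$ is negative between $x_0$ and $1-x_0$ and positive outside, so its sign is opposite to that of $\sin^2\pi x-\sin^2\pi x_0$. Its integral vanishes because $\Delta'(E_*)=0$. Equation~\eqref{var} now gives
\[
\frac{d\cosh h}{d\tV}=-\frac{\pi^2}{2}y_2(1)\int_0^1dx\,(\sin^2\pi x-\sin^2\pi x_0)\,\phi(x)\phi(-x)>0\, .
\]

\section{The multipole remainder and deep lattices}
\label{app:multi}

\subsection{A bound valid at all distances}

For a unit vector $\mathbf e$, the Legendre expansion gives $|(\mathbf e\cdot\nabla)^mr^{-1}|\le m!/r^{m+1}$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal~\cite{Banach}. Since $K=-(\bn\cdot\nabla)^2r^{-1}$ for $r\neq0$, we obtain
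\[
|(\bu\cdot\nabla)^lK(\bR)|/l!\le(l+1)(l+2)\,u^l/R^{l+3}\, .
\]
Let $R\ge1$, and let $T(\bu)$ be the Taylor polynomial of $K(\bR-\bu)$ of degree $2N-1$. Its average over $\cP$ is $\sum_{n<N}D_n$.

For $u<R-\frac12$ we sum the omitted terms and use $R\le(R-u)(1+2u)$ to find
\[
|K(\bR-\bu)-T(\bu)|\le\frac{(2N+1)(2N+2)(u/R)^{2N}}{(R-u)^3}\le\frac{CN^2u^{2N}(1+u)^3}{R^{2N+3}}\, .
\]
For $u\ge R-\frac12$ we have $|T|\le CN^3R^{-3}[1+(u/R)^{2N}]$. This region contains the ball $|\bu-\bR|<\frac12$. Because $K$ has zero angular average, the ball contributes at most $4\pi\sup|\nabla\cP|$ to $D$. Outside the ball $|K|\le16$. For the exchange term, Plancherel's theorem gives $|X|\le\frac{8\pi}{3}\|f_{\bR}\|_2^2=\frac{8\pi}{3}\cP(\bR)$. Altogether, with an absolute constant $C$,
\begin{align}
\Big|I-\sum_{n<N}D_n\Big|&\le\frac{CN^3}{R^{2N+3}}\int d\bu\,u^{2N}(1+u)^3\cP+C\Big(1+\frac{N^3}{R^3}\Big)\mathcal T\big(R-\tfrac12\big)\, ,\label{master}\\
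\mathcal T(s)&\equiv\int_{u\ge s}d\bu\,\cP+\sup_{u\ge s}\big(\cP+|\nabla\cP|\big)\, .\nonumber
\end{align}

Equation~\eqref{tail} implies $\int e^{\kappa_0u}\cP\,d\bu<\infty$ and $\mathcal T(s)=O(e^{-\kappa_0s})$, which proves Eq.~\eqref{multi} for fixed $N$. For $N=\lceil\kappa_0R/2\rceil$, use in addition $u^pe^{-\kappa_0u}\le(p/e\kappa_0)^p\le CR^pe^{-\kappa_0R}$ with $p=2N$ and $p=2N+3$.

\subsection{Deep lattices}

Put $\epsilon=\tV^{-1/2}$, $\ell=\sqrt\epsilon/\pi$ and $x=\ell\xi$, so that $\ell^2H=-\partial_\xi^2+\xi^2-\epsilon\xi^4/3+\cdots$. Every order of perturbation theory for the oscillator ground state is an even polynomial times a Gaussian, and the series begins
\begin{equation}
e^{-\xi^2/2}\big[1+\epsilon\,(\xi^4/24+\xi^2/8)+\cdots\big]\, .\label{RS}
\end{equation}
Sum it asymptotically, multiply by a smooth even cutoff equal to 1 near the origin and supported in $|x|<1/8$, and normalize. This gives a real even function $\omega$ and a number $E$ such that $r=(H-E)\omega$ and all its derivatives are $O(\epsilon^\infty)$, i.e., smaller than any power of $\epsilon$.

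Let $H_k=e^{-ikx}He^{ikx}$ act on periodic functions on $[-\frac12,\frac12]$. Its two lowest eigenvalues are $\ell^{-2}[1+o(1)]$ and $\ell^{-2}[3+o(1)]$, uniformly in $k$~\cite{DLMF}. The projection of $e^{-ikx}\omega$ on its ground state is therefore
\[
e^{-ikx}\omega+\frac1{2\pi i}\oint_{|z-E|=\ell^{-2}}\frac{dz}{z-E}\,(z-H_k)^{-1}e^{-ikx}r\, .
\]
Derivatives of the resolvent in $k$ and $x$ cost only powers of $1/\epsilon$, so the second term is $O(\epsilon^\infty)$ with all derivatives. The projection is real at $x=0$, by symmetry under reflection combined with complex conjugation, and is then positive there. After normalization it is thus $e^{-ikx}\psi_k$ with Kohn's phase. Inverting the Bloch transform shows that $w-\omega=O(\epsilon^\infty)$ in every Schwartz seminorm.

The moments of $\rho$ may hence be read off from Eq.~\eqref{RS}. In the variable $\xi$, the second, fourth and sixth cumulants are $\frac12+\frac\epsilon4+O(\epsilon^2)$, $\frac\epsilon8+O(\epsilon^2)$ and $O(\epsilon)$, which gives Eq.~\eqref{cum}. The integral in Eq.~\eqref{master} is $O(\epsilon^N)$. The function $\cP$ built from $\omega$ instead of $w$ is supported in $u\le\sqrt3/4<1/2$, so $\mathcal T(R-\frac12)=O(\epsilon^mR^{-m})$ for every $m$ and all $R\ge1$. This proves Eq.~\eqref{deep}.

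\section{Derivation of the exponential term}
\label{app:exp}

\subsection{Direct term}

Let $\tilde\rho(x)=e^{\kappa x}\rho(x)$, and let $\gamma(x)=e^{\kappa x}\varphi(x)^2=\sum_m\gamma_me^{2\pi imx}$. By Eq.~\eqref{tail}, $\tilde\rho=x^{-3/2}\gamma+O(x^{-2})$ for $x\ge1$, and $\tilde\rho$ decays exponentially for $x<0$. Define
\[
F(u)=e^{\kappa u}P(u)=2\int_{-\infty}^{u/2}dx\,\tilde\rho(x)\tilde\rho(u-x)\, .
\]
For large $u$ and $x\le u/2$ we have $\tilde\rho(u-x)=u^{-3/2}\gamma(u-x)+O(u^{-2}+|x|u^{-5/2})$. Also $\int_{-\infty}^{u/2}|x|\tilde\rho=O(u^{1/2})$ and $\int_{u/2}^\infty\tilde\rho=O(u^{-1/2})$, while $F$ decays exponentially for $u<0$. Hence
\begin{equation}
F(u)=\mathbf 1_{u>1}\,u^{-3/2}\,\Pi(u)+O(\jp{u}^{-2})\, ,\qquad \Pi=2\,\tilde\rho*\gamma\, .\label{F}
\end{equation}
The function $\Pi$ is periodic, with Fourier coefficients $\Pi_m=2\gamma_m\hat\rho(k_m)$.

Put $A(q)=q^2S(q)/2$. Equations~\eqref{V}, \eqref{1D} and \eqref{B} give the exact identity
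\begin{align}
e^{\kappa j}[D(j)-\cB(j)]&=gF(j)+\int du\,F(u)\,[W(j-u)-W(j)]\, ,\label{ident}\\
W(t)&=e^{\kappa t}\Big[\int_0^\infty dq\,A(q)e^{-q|t|}-\int_0^\kappa dq\,A(q)e^{-qt}\Big]\, .\nonumber
\end{align}
For $t>0$, $W=\int_\kappa^\infty Ae^{-(q-\kappa)t}dq$. For $t<0$, $W=-\int_0^\kappa Ae^{-(\kappa-q)|t|}dq+O(e^{-\kappa|t|})$. Both cases are covered by
\[
W(t)=A(\kappa)\,\mathbf 1_{|t|>1}/t+W_1(t)\, ,\qquad W_1(t)=O(\jp{t}^{-2})\, .
\]

From now on $t=j-u$ and $j$ is a large integer. For $|t|\le j/2$ we have $F(j-t)=j^{-3/2}\Pi(-t)+O(j^{-2}+|t|j^{-5/2})$. Since $F$ is integrable, the contribution of $W_1$ to Eq.~\eqref{ident} is $j^{-3/2}\int\Pi(-t)W_1(t)\,dt+O(j^{-2})$.

It remains to integrate $F$ against the kernel $\mathbf 1_{|t|>1}/t-1/j$. This kernel is $O(|u|/j^2)$ for $|u|\le j/2$ and $O(\jp{t}^{-1}+j^{-1})$ elsewhere, so the error term of Eq.~\eqref{F} contributes $O(j^{-2}\ln j)$. The interval $|t|\le1$ contributes $O(j^{-5/2})$. On the rest of $u>1$ we use
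\begin{equation}
u^{-3/2}\Big(\frac1t-\frac1j\Big)=\frac{1}{j\,t\sqrt u}=\frac{j^{-3/2}}{t}+\frac{j^{-3/2}}{\sqrt u\,(\sqrt u+\sqrt j)}\, .\label{split}
\end{equation}
By the middle expression, the mean value $\Pi_0$ contributes only $O(j^{-2})$, because
\begin{equation}
\mathrm{p.v.}\!\int_0^\infty\frac{dy}{\sqrt y\,(1-y)}=0\, .\label{pv}
\end{equation}
This cancellation is special to the exponent $3/4$ in Eq.~\eqref{tail}. The oscillating part $\Pi-\Pi_0$ has a bounded primitive. The last term of Eq.~\eqref{split} is monotone and at most $j^{-2}$, so after integration by parts it contributes $O(j^{-2})$. In the same way, the integral of the term $j^{-3/2}/t$ can be extended to all $|t|>1$ with error $O(j^{-5/2})$. We have obtained Eq.~\eqref{Dres} with
\begin{equation}
C_D=g\,\Pi(0)+\lim_{L\to\infty}\int_{-L}^Ldt\,\Pi(-t)W(t)\, .\label{CDreal}
\end{equation}

To evaluate this, write $W=\int A(q)W_q\,dq$, where $W_q(t)=e^{\kappa t-q|t|}$ for $q>\kappa$ and $W_q(t)=2e^{\kappa t}\sinh(qt)\mathbf 1_{t<0}$ for $q<\kappa$. In both cases $\hat W_q(2\pi m)=2q/(q^2+k_m^2)$. For $m\ne0$ the cutoff $L$ is removed by dominated convergence. For $m=0$ it replaces the pole $1/(q-\kappa)$ by $(1-e^{-|q-\kappa|L})/(q-\kappa)$, which yields the principal value. Thus $g+\hat W(2\pi m)=v(k_m)$. The truncated transforms of $W$ are bounded uniformly in $L$ and $m$, so we may insert the Fourier series of $\Pi$ in Eq.~\eqref{CDreal}. This gives Eq.~\eqref{CD}.

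\subsection{Exchange term}

Let $G_j=(-1)^jj^{3/4}e^{hj}f_j$. This function is symmetric about $j/2$, so
\begin{equation}
j^{3/2}e^{\kappa j}X(j)=2\int_{-\infty}^{j/2}dx\,G_j\,(\cV*G_j)\, .\label{Xhalf}
\end{equation}
Put $m(x)=\jp{x}^{-3/4}$ for $x\ge0$ and $m(x)=e^{-\kappa|x|}$ for $x<0$. Applying Eq.~\eqref{tail} to $w(j-x)$, the difference $e_j=G_j-\chi$ satisfies
\[
|e_j(x)|\le Cm(x)\big(j^{-1/2}+|x|/j\big)\qquad(x\le3j/4)\, ,
\]
and by symmetry it is uniformly bounded elsewhere. From the decay of $\cV$ it follows that, for $x\le j/2$,
\[
|G_j|\le Cm\, ,\qquad|\cV*\chi|\le C\jp{x}^{-3/4}\, ,\qquad|\cV*e_j|\le C\big(j^{-1/2}\jp{x}^{-3/4}+j^{-3/4}\big)\, .
\]
The integrand in Eq.~\eqref{Xhalf} differs from $\chi\,(\cV*\chi)$ by $G_j(\cV*e_j)+e_j(\cV*\chi)$, whose integral is $O(j^{-1/2})$. Extending the integral of $\chi\,(\cV*\chi)$ to the whole line costs another $O(j^{-1/2})$. Plancherel's theorem then gives Eqs.~\eqref{Xres} and \eqref{CX}.

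\subsection{Large orders and optimal truncation}
\label{app:trunc}

Assume $\tV_x\le\tV_y,\tV_z$, so that $\kappa\le\kappa_y,\kappa_z$ by Appendix~\ref{app:tail}. Denote the coefficients of $(q/\kappa)^{2n}$ in $M$, $S$ and $MS$ by $\mu_n$, $s_n$ and $b_n$. By Eq.~\eqref{F},
\[
\mu_n=\frac{2\kappa^{2n}}{(2n)!}\int_0^\infty du\,u^{2n}e^{-\kappa u}F(u)=\frac{2\Pi_0\sqrt\kappa}{(2n)^{3/2}}+O(n^{-2})\, ,
\]
since a Fourier mode with $m\ne0$ is suppressed by $|1-2\pi im/\kappa|^{-2n+1/2}$. The same estimate applies to the transverse factors in Eq.~\eqref{S}. As $\int_0^{2\pi}\cos^{2a}\!\alpha\,\sin^{2b}\!\alpha\,d\alpha\le Cn^{-1/2}$ for $a+b=n$,
\[
|s_n|\le Cn^{-1/2}\sum_{a+b=n}\jp{a}^{-3/2}\jp{b}^{-3/2}\le Cn^{-2}\, .
\]
Splitting $b_n=\sum_as_a\mu_{n-a}$ at $a=n/2$ and using $\sum_as_a=S(\kappa)$ gives
\begin{equation}
b_n=b\,p^{-3/2}+O(p^{-2})\, ,\qquad b=2\Pi_0\sqrt\kappa\,S(\kappa)\, ,\quad p\equiv2n+3\, .\label{bn}
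\end{equation}
Together with Eq.~\eqref{gen} and $\Pi_0=2\gamma_0\sqrt{M(\kappa)}$, this is Eq.~\eqref{large}.

Now put $\lambda=\kappa j$ and $d=p-\lambda$. Replacing $S(q)$ by $S(\kappa)$ for $q>\kappa$ changes $\cB$ by $O(\lambda^{-2}e^{-\lambda})$. We then integrate the series for $MS$ term by term and substitute $q=\kappa e^{\mp\xi}$, to find
\begin{align}
\cB(j)-\sum_{p\le\lambda}\frac{c_n}{j^p}&=\frac{\kappa^3}{2}e^{-\lambda}\Big\{\sum_nb_n\big[J(d)+\lambda^{-1}\big]+O(\lambda^{-2})\Big\}\, ,\label{Jsum}\\
J(d)&=\pm\int_0^\infty d\xi\,\exp\big[-|d|\xi-\lambda(e^{\mp\xi}-1\pm\xi)\big]\, ,\nonumber
\end{align}
with the upper signs for $d>0$ and the lower signs for $d\le0$. We show in three steps that the sum in braces is $O(\lambda^{-2}\ln\lambda)$.

First, $|J-1/d|\le C\lambda/|d|^3$, so for $|d|>\lambda/2$ we may replace $J$ by $1/d$ at a total cost $O(\lambda^{-2})$. For $|d|\le\lambda/2$ we replace $J$ by $J_0(d)=\pm\int_0^\infty e^{-|d|\xi-\lambda\xi^2/2}d\xi$. Apart from the factor $e^{-|d|\xi}$, the two integrands differ by at most $C\lambda\xi^3e^{-\lambda\xi^2/3}$ for $\xi\le1$ and $e^{-\lambda\xi/3}$ for $\xi>1$. Since $\sum_ne^{-|d|\xi}\le C(1+1/\xi)$, we get $\sum_n|J-J_0|=O(\lambda^{-1/2})$. In this range $b_n=O(\lambda^{-3/2})$, so the cost is again $O(\lambda^{-2})$.

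Second, $|J_0|\le\min\{|d|^{-1},C\lambda^{-1/2}\}$ and $d^{-1}+\lambda^{-1}=p/(\lambda d)$. The error term in Eq.~\eqref{bn} therefore contributes $O(\lambda^{-2}\ln\lambda)$.

Third, for $|d|\le\lambda/2$ write $p^{-3/2}J_0=\lambda^{-3/2}J_0+(p^{-3/2}-\lambda^{-3/2})J_0$. The function $J_0$ is odd, monotone on either side of the origin, and $O(\lambda^{-1/2})$. Its sum over the symmetric range is thus $O(\lambda^{-1/2})$, and the first part contributes $O(\lambda^{-2})$. In the second part we replace $J_0$ by $1/d$. This costs $O(\lambda^{-2})$, because $|p^{-3/2}-\lambda^{-3/2}|\le C|d|\lambda^{-5/2}$ and $|dJ_0-1|\le\min\{1,\lambda/d^2\}$.

What remains is $b\sum_n\Phi(p)$, where
\[
\Phi(p)=\frac{1}{\lambda\,d\sqrt p}-\mathbf 1_{|d|\le\lambda/2}\,\frac{\lambda^{-3/2}}{d}
\]
is regular at $d=0$. Its total variation on $p\ge3$ and its integral over $0<p<3$ are both $O(\lambda^{-2})$. Hence $\sum_n\Phi=\frac12\int_0^\infty\Phi\,dp+O(\lambda^{-2})$, and this integral vanishes by Eq.~\eqref{pv}. The left side of Eq.~\eqref{Jsum} is thus $O(j^{-2}e^{-\kappa j}\ln j)$. Combined with Eqs.~\eqref{Dres} and \eqref{Xres}, this proves Eq.~\eqref{main}.

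\subsection{Positivity of the amplitudes}
\label{app:pos}

Take $\bn=\mathbf{e}_z$, fix $\tV_x$, and let $\tV_y=\tV_z\to\infty$. Then $0\le S\le1$. The transverse widths tend to zero, so $S'$ is uniformly bounded and $S\to1$ pointwise. By symmetry between $y$ and $z$, $\int_0^\infty qS\,dq=2\pi P_y(0)P_z(0)=3v(0)$. Therefore $v(0)$ and $\Lambda\equiv\int_0^\infty qS\,(1+q^2)^{-1}dq$ both diverge, with $\Lambda/v(0)\to0$. Equation~\eqref{v} reads
\[
v(k)=v(0)-\Lambda k^2+k^2\int_0^\infty dq\,qS(q)\Big[\frac1{q^2+1}-\frac1{q^2+k^2}\Big]\, .
\]
On the real axis and at the points $k_m$, the last term is bounded by a fixed polynomial in $|k|$. In particular, $v(0)\pm\bar v\to+\infty$.

Put $\check\varphi(x)=\varphi(-x)$. We have $\sum_m\Pi_me^{ik_mu}=2(\rho*\varphi^2)(u)$. At $u=0$ this equals $2\|\chi\|_2^2$, and its second derivative equals $-8\int ww'\check\varphi\check\varphi'$. Thus
\begin{align*}
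C_D&=2v(0)\|\chi\|_2^2-8\Lambda\int ww'\check\varphi\check\varphi'+O(1)\, ,\\
C_X&=2v(0)\|\chi\|_2^2-2\Lambda\int(w'\check\varphi+w\check\varphi')^2+O(1)\, .
\end{align*}
It follows that $C_D+C_X\sim4v(0)\|\chi\|_2^2$ and $C_D-C_X\sim2\Lambda\int(w'\check\varphi-w\check\varphi')^2$. The last integrand is nonzero at $x=0$, so both amplitudes are eventually positive.

\section{The shallow lattice limit}
\label{app:shallow}

\subsection{A uniform approximation of the Wannier function}

Here constants are independent of $\tV_x$, which is small. Put $\varepsilon=\pi^2\tV_x/4=2\pi h_0$. In the plane wave basis, and up to an additive constant, the Bloch Hamiltonian has diagonal entries $(k+2\pi m)^2$ and entries $-\varepsilon$ next to the diagonal. Its normalized ground state has positive components, which are therefore $a_m(k)=\hat w(k+2\pi m)$.

For $0\le k\le\pi$ the ground state energy is at most $\pi^2$, and its $k$ derivative is bounded by the Hellmann--Feynman theorem. The diagonal entries with $m\ne0,-1$ are at least $4\pi^2$. Solving for those components expresses them as $\varepsilon Y(k)(a_0,a_{-1})^T$ and adds a real symmetric matrix $\varepsilon^2Z(k)$ to the remaining $2\times2$ block. A Neumann series shows that $Z$ and $Y$, the latter as a map into $\ell^1$, are bounded together with their first derivatives. Hence $(a_0,a_{-1})\propto(\cos\frac\theta2,\sin\frac\theta2)$ with
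\[
\cot\theta=\frac{2\pi(\pi-k)+O(\varepsilon^2)}{\varepsilon+O(\varepsilon^2)}\, ,
\]
where the error terms also have derivatives $O(\varepsilon^2)$.

Define $\theta_0(k)\in(0,\pi)$ for all real $k$ by $\cot\theta_0=(\pi-k)/h_0$. On $[0,\pi]$ we have $\theta=\theta_0+O(\varepsilon)$ and $\theta'=\theta_0'\,[1+O(\varepsilon)]$. Consequently $a'(k)$ differs in $\ell^1$ from the derivative of $(\cos\frac{\theta_0}2,\sin\frac{\theta_0}2)$ by at most $C\varepsilon(1+\theta_0')$. Using that $\hat w$ is even and $\theta_0(2\pi-k)=\pi-\theta_0(k)$, we obtain
\[
\int_0^\infty dk\,\Big|\hat w'(k)-\frac{d}{dk}\cos\frac{\theta_0(k)}2\Big|=O(\varepsilon)\, ,
\]
because $\theta_0$ varies by only $O(\varepsilon)$ outside $[0,2\pi]$. Now $\pi xw(x)=-\int_0^\infty\hat w'(k)\sin kx\,dk$. Changing variables to $\theta_0$ gives, uniformly in $x$,
\begin{equation}
\pi x\,w(x)=\mathrm{Im}\big[e^{i\pi x}\Psi(h_0x)\big]+O(\tV_x)\, .\label{wshallow}
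\end{equation}
This is a scaling form of the kind found in Ref.~\cite{Pias}, with a uniform error bound. Since $\|\hat w\|_1\le C$, it implies $|w|\le C/\jp{x}$. It also shows that $w(x)\to w_0(x)=\sin(\pi x)/\pi x$ for $x\neq0$.

\subsection{The matrix elements}

Because $\Psi$ is bounded, it suffices to prove Eq.~\eqref{shallow} along sequences $\tV_x\to0$, $j\to\infty$ for which $\Psi(h_0j)$ has a limit $\Psi_\infty$. Put $\varphi_0(x)=\mathrm{Im}(e^{i\pi x}\Psi_\infty)$. By Eq.~\eqref{wshallow} and uniform continuity, $(-1)^j\pi j\,w(j-x)\to\varphi_0(-x)$ for each fixed $x$.

For the direct term, dominated convergence gives, at fixed $t$,
\[
\pi^2j^2P(j-t)=2\pi^2j^2\int_{-\infty}^{(j-t)/2}dx\,\rho(x)\rho(j-t-x)\to2\int dx\,w_0(x)^2\varphi_0(-t-x)^2=|\Psi_\infty|^2\, .
\]
The last step holds because the Fourier transform of $w_0^2$ is 1 at $k=0$ and vanishes at $k=\pm2\pi$. In $D(j)=\int\cV(t)P(j-t)\,dt$, the region $|t|>j/2$ contributes $O(j^{-3})$. On the rest $j^2P(j-t)\le C$, so $\pi^2j^2D(j)\to v(0)|\Psi_\infty|^2$.

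For the exchange term, $(-1)^j\pi jf_j(x)$ is bounded by $C(\jp{x}^{-1}+\jp{j-x}^{-1})$ and converges almost everywhere to $\chi_0(x)=w_0(x)\varphi_0(-x)$. We restrict to $x\le j/2$ as in Eq.~\eqref{Xhalf}, where the integrand is at most $C\jp{x}^{-2}$. Dominated convergence gives
\[
\pi^2j^2X(j)\to2\int\frac{dk}{2\pi}\,v(k)|\hat\chi_0(k)|^2=\bar v\,|\Psi_\infty|^2\, ,
\]
since $|\hat\chi_0|$ equals $|\Psi_\infty|/2$ for $0<|k|<2\pi$ and vanishes for $|k|>2\pi$. This proves Eq.~\eqref{shallow}.

\begin{thebibliography}{99}
\bibitem{Yan} B. Yan \emph{et al.}, Nature \textbf{501}, 521 (2013).
\bibitem{Baier} S. Baier \emph{et al.}, Science \textbf{352}, 201 (2016).
\bibitem{Su} L. Su \emph{et al.}, Nature \textbf{622}, 724 (2023).
\bibitem{WallCarr} M. L. Wall and L. D. Carr, New J. Phys. \textbf{15}, 123005 (2013); arXiv:1303.1230.
\bibitem{Korb1} H. Korbmacher, P. Sierant, W. Li, X. Deng, J. Zakrzewski, and L. Santos, Phys. Rev. A \textbf{107}, 013301 (2023).
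\bibitem{Korb2} H. Korbmacher, G. A. Dom\'inguez-Castro, W.-H. Li, J. Zakrzewski, and L. Santos, arXiv:2303.07217 (2023).
\bibitem{Chanda} T. Chanda, L. Barbiero, M. Lewenstein, M. J. Mark, and J. Zakrzewski, arXiv:2405.07775 (2024).
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{115}, 809 (1959).
\bibitem{HeV} L. He and D. Vanderbilt, Phys. Rev. Lett. \textbf{86}, 5341 (2001).
\bibitem{BAN} A. Bruno-Alfonso and D. R. Nacbar, Phys. Rev. B \textbf{75}, 115428 (2007).
\bibitem{Pias} K. Piasotski, M. Pletyukhov, C. S. Weber, J. Klinovaja, D. M. Kennes, and H. Schoeller, arXiv:2105.07747 (2021).
\bibitem{Caldwell} L. Caldwell and M. R. Tarbutt, arXiv:2007.03296 (2020).
\bibitem{Dalgarno} A. Dalgarno and J. T. Lewis, Proc. Phys. Soc. A \textbf{69}, 57 (1956).
\bibitem{MorganSimon} J. D. Morgan III and B. Simon, Int. J. Quantum Chem. \textbf{17}, 1143 (1980).
\bibitem{Sinha} S. Sinha and L. Santos, Phys. Rev. Lett. \textbf{99}, 140406 (2007).
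\bibitem{Hubbard} J. Hubbard, Phys. Rev. B \textbf{17}, 494 (1978).
\bibitem{PU} V. L. Pokrovsky and G. V. Uimin, J. Phys. C \textbf{11}, 3535 (1978).
\bibitem{BB} P. Bak and R. Bruinsma, Phys. Rev. Lett. \textbf{49}, 249 (1982).
\bibitem{Burnell} F. J. Burnell, M. M. Parish, N. R. Cooper, and S. L. Sondhi, Phys. Rev. B \textbf{80}, 174519 (2009).
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. \textbf{26}, 493 (1975).
\bibitem{DLMF} F. W. J. Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Secs.~28.2 and 28.8.
\bibitem{Eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, 1973).
\bibitem{Banach} S. Banach, Studia Math. \textbf{7}, 36 (1938).
\end{thebibliography}

\end{document}
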